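\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\bR}{\mathbf R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\RFB}{R_{\mathrm{FB}}}
\newcommand{\CFB}{\mathscr C_{\mathrm{FB}}}
\newcommand{\CP}{\mathscr C_{\textnormal{P-MSI}}}
\newcommand{\hb}{h_{\mathrm b}}

\title{On the Feedback Capacity of the Semideterministic Broadcast Channel with Partial Message Side-Information}
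\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bracher and Wigger determined the no-feedback capacity region of the semideterministic broadcast channel (SD-BC) with partial message side-information (P-MSI). Their converse is extended here to feedback of arbitrary rate. The resulting bound is shown to be tight when the feedback is perfect and a sufficiently fast noiseless common link accompanies the channel. With private messages and no MSI at the stochastic receiver, it gives the whole capacity region: exactly if the deterministic receiver has full MSI or the channel is symmetric, and for every SD-BC up to a gap that vanishes as the link gets faster. A range of rates with a common message and with P-MSI at both receivers is also covered.

The bound implies two limits on the gain from feedback, valid for every SD-BC with or without a link. Feedback enlarges the capacity region by a factor of at most $3/2$, and feedback of rate $\RFB$ adds $O(\sqrt{\RFB})$ to each rate. The constant $3/2$ and the square-root order are both optimal, already for the sum-rate without MSI.
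\end{abstract}

\section{Introduction}

We extend to channels with feedback the capacity theorem of Bracher and Wigger \cite[Theorem~2]{BW} for the semideterministic broadcast channel (SD-BC) with \emph{partial message side-information (P-MSI)}. That theorem generalizes the results of Marton \cite{Marton} and of Gelfand and Pinsker \cite{GP}. Its direct part also follows from the work of Asadi, Ong, and Johnson \cite{AOJ}, who solved the deterministic and the more capable BC with P-MSI. These results assume that there is no feedback, as does the recent characterization of the general BC by auxiliaries of unbounded cardinality \cite{SS}.

Less is known with feedback. Dueck \cite{Dueck} showed that feedback can enlarge the capacity region of a BC, and general achievable regions appear in \cite{SW,WW}. For the SD-BC, Bracher and Wigger proved that feedback can enlarge the capacity region, that it can increase the sum-rate capacity \emph{if the deterministic receiver has P-MSI}, and that it is useless if the stochastic receiver has full MSI (F-MSI) \cite[Theorems~13 and~14]{BW}. They found the feedback capacity only in cases where feedback does not help. Their outer bound \cite[Appendix~I]{BW} reveals the stochastic output to the deterministic receiver, in the manner of \cite{OL}, and does not depend on the feedback rate.

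Our starting point is that an encoder pays for reacting to the feedback. Whatever part of the deterministic output is driven by the channel noise cannot carry messages. We lower-bound this part by a single-letter quantity and obtain the following:
\begin{itemize}
\item An outer bound for all five message rates and every feedback rate (Theorem~\ref{th:outer}). At feedback rate zero it is the capacity region of \cite{BW}. It can be strictly smaller than the feedback bound of \cite{BW}, even with perfect feedback.
\item A matching direct part for SD-BCs with perfect feedback and a fast common link (Theorem~\ref{th:cap} and Corollary~\ref{co:private}). The match is exact if the deterministic receiver has F-MSI or the channel is symmetric. For arbitrary channels it is asymptotic in the rate of the link and requires no MSI.
\item The largest factor by which feedback can enlarge the capacity region of an SD-BC, which is $3/2$ (Theorem~\ref{th:factor}). The factor is approached by the sum-rate without any MSI, so the P-MSI hypothesis in the sum-rate result of \cite{BW} can be dropped.
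\item The worst-case order of the gain at low feedback rates, which is $\sqrt{\RFB}$ (Theorem~\ref{th:root}). For one channel we compute the sum-rate capacity at every feedback rate (Example~\ref{ex:binary}).
\end{itemize}
We do not determine the feedback capacity region of every SD-BC. Remark~\ref{re:open} lists what is left open.

Several ingredients have precedents. Auxiliaries that depend on the channel noise were used by El~Gamal, Gohari, and Nair to strengthen the cut-set bound for the relay channel \cite{EGN}. Our codes are of the Shayevitz--Wigger type \cite{SW}: each block carries a lossy description of the preceding one. What is new in the direct part is the choice of auxiliaries that meets the converse. The code of Example~\ref{ex:factor} is a finite-alphabet version of the scheme by which Maleki, Jafar, and Shamai achieve $3/2$ degrees of freedom on a two-antenna BC \cite[Section~2.2]{MJS}, and its no-feedback bound parallels the collapse of degrees of freedom proved by Davoodi and Jafar \cite{DJ}. In those works both receivers know the channel state for free. Here the state must be conveyed to the deterministic receiver, so we need a state of low entropy.

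After fixing notation and the model (Section~\ref{sec:model}), we present the outer bound and the capacity results in Section~\ref{sec:cap} and quantify the gain from feedback in Section~\ref{sec:gain}. Longer proofs are in the appendices.

\subsection{Notation and Preliminaries}

All alphabets are finite, $\log$ is to base two, and $[a]^+=\max\{a,0\}$. The function $\hb$ is binary entropy, and $\hb^{-1}$ takes values in $[0,1/2]$. Typicality, the terms $\delta(\epsilon)$, and the covering, packing, mutual covering, conditional typicality, and support lemmas are as in \cite{EK}.

For a rate-tuple $\bR$, let $\bR\ominus\epsilon$ result from replacing each entry $r$ by $[r-\epsilon]^+$. We repeatedly use the following fact. If a sum of entries of $\bR$ (repetitions allowed) is at most $a+\epsilon$, where $a\ge0$, then the same sum for $\bR\ominus\epsilon$ is at most $a$.

\begin{lemma}[Functional representation, {\cite[Appendix~B]{EK}}]\label{le:frl}
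For any $(X,Y,U)$ there is a finite random variable $\hat U$, independent of $(Y,U)$, such that $X$ is a function of $(Y,U,\hat U)$.
\end{lemma}

\section{Channel Model}\label{sec:model}

The model is that of \cite{BW}. On input $X$, Receiver~$\cY$ observes $Y=f(X)$ and Receiver~$\cZ$ observes $Z\sim W(\cdot|X)$. There are five independent uniform messages
\[
\bM=\bigl(M,M_\cY^{(p)},M_\cY^{(c)},M_\cZ^{(p)},M_\cZ^{(c)}\bigr)
\quad\text{of rates}\quad
\bR=\bigl(R,R_\cY^{(p)},R_\cY^{(c)},R_\cZ^{(p)},R_\cZ^{(c)}\bigr).
\]
For $\nu\in\{\cY,\cZ\}$, Receiver~$\nu$ wants $M$ and $M_\nu=(M_\nu^{(p)},M_\nu^{(c)})$, and we put $R_\nu=R_\nu^{(p)}+R_\nu^{(c)}$. Receiver~$\cY$ knows $M_\cZ^{(c)}$, and Receiver~$\cZ$ knows $M_\cY^{(c)}$. Thus $R_\cZ^{(p)}=0$ means F-MSI at $\cY$, and $R_\cY^{(c)}=0$ means no MSI at $\cZ$. We abbreviate
\[
\rho_1=R+R_\cY,\quad \rho_2=R+R_\cZ,\quad
\rho_3=R+R_\cY+R_\cZ^{(p)},\quad \rho_4=R+R_\cY^{(p)}+R_\cZ .
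\]

After Time~$i$, Receiver~$\cZ$ feeds back a function $F_i\in\mathcal F_i$ of $(Z^i,M_\cY^{(c)})$, subject to $\prod_{i=1}^n|\mathcal F_i|\le2^{n\RFB}$. The input $X_i$ is a function of $(\bM,F^{i-1})$. The closure of the set of rate-tuples achievable with vanishing average error probability is $\CFB(\RFB)$. We write $\CFB$ for perfect feedback ($F_i=Z_i$) and $\CP$ for $\CFB(0)$.

\begin{theorem}[No feedback, {\cite[Theorem~2]{BW}}]\label{th:BW}
The region $\CP$ consists of the rate-tuples that satisfy
\begin{subequations}\label{eq:BW}
\begin{align}
\rho_1&\le H(Y)\\
\rho_2&\le I(U;Z)\\
\rho_3&\le I(V;Y)+H(Y|U)+I(U;Z|V)\\
\rho_4&\le H(Y|U)+I(U;Z)\\
\rho_1+\rho_2&\le I(V;Y)+H(Y|U)+I(U;Z)
\end{align}
\end{subequations}
for some Markov chain $V-U-X-(Y,Z)$.
\end{theorem}

The SD-BC $(f,W)$ \emph{with a rate-$C_0$ link} has input $(X_0,X)$ and outputs $(X_0,Y)$ and $(X_0,Z)$, where $X_0$ takes $2^{C_0}$ values. It is again an SD-BC. Such a link is also present in Dueck's example \cite{Dueck}. When we speak of a link, $\cX$, $\cY$, and $\cZ$ remain the alphabets of $(f,W)$.

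A \emph{symmetry group} of $(f,W)$ is a finite group $\Gamma$ that acts on $\cX$ and on $\cZ$ with
\[
f(gx)=f(x),\qquad W(gz|gx)=W(z|x),\qquad g\in\Gamma .
\]
We call $(f,W)$ \emph{symmetric} if it has a symmetry group that is transitive on $\cZ$. An instance is $X=(X_1,X_2)$, $Y=X_1$, $Z=X_2+N$ over a finite Abelian group, where the law of the noise $N$ depends in an arbitrary way on $X_1$.

\section{The SD-BC with P-MSI and Feedback}\label{sec:cap}

Our bounds involve PMFs of the form
\begin{equation}\label{eq:pmf}
p(t,x)\,W(z|x)\,p(u|t,x,z),\qquad Y=f(X),\qquad T\text{ a function of }U,
\end{equation}
and the quantity
\[
\Delta=I(U;Z|X).
\]
The auxiliary $T$ is chosen before the channel acts, whereas $U$ may depend on the noise, and $\Delta$ measures this dependence.

\subsection{Outer Bound}

\begin{theorem}[Outer bound]\label{th:outer}
For every SD-BC, $\CFB(\RFB)$ lies in the closure of the set of rate-tuples that satisfy
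\begin{subequations}\label{eq:out}
\begin{align}
\rho_1&\le H(Y)-\Delta\label{eq:o1}\\
\rho_2&\le I(T;Z)\label{eq:o2}\\
\rho_3&\le I(V;Y)+H(Y|U)+I(U;Z|V)-\Delta\label{eq:o3}\\
\rho_4&\le H(Y|U)+I(U;Z)-\Delta\label{eq:o4}\\
\rho_1+\rho_2&\le I(V;Y)+H(Y|U)+I(U;Z)-\Delta\label{eq:o5}
\end{align}
\end{subequations}
for some PMF \eqref{eq:pmf} with $\Delta\le\RFB$ and some function $V$ of $U$.
\end{theorem}

\begin{proof}
The proof is in Appendix~\ref{app:outer}.
\end{proof}

If $\RFB=0$, then $U-X-Z$ is a Markov chain. Since $I(T;Z)\le I(U;Z)$, we recover the converse of Theorem~\ref{th:BW}.

\begin{remark}[Properties of the bound]\label{re:prop}
We may assume that $X$ is a function of $(Y,U)$. Moreover,
\begin{align}
I(U;Z)-\Delta&=I(X;Z)-I(X;Z|U),\label{eq:id}\\
H(Y|U)+I(U;Z)-\Delta&\le I(X;Z)+H(Y|U,Z)\le I(X;Z)+H(Y|T,Z)\le I(X;Y,Z),\label{eq:sum}
\end{align}
and the first two inequalities in \eqref{eq:sum} are equalities if $U=(T,Z)$. The RHS of \eqref{eq:o3} is also at most $I(X;Y,Z)$.
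\end{remark}

\begin{proof}
Take $\hat U$ from Lemma~\ref{le:frl}, conditionally independent of $Z$ given $(U,X)$. Replacing $U$ by $(U,\hat U)$ preserves $\Delta$ and $H(Y|U)$ and does not decrease $I(U;Z)$ or $I(U;Z|V)$. Expanding $I(U,X;Z)$ in two ways gives \eqref{eq:id}, and \eqref{eq:sum} follows because $I(X;Z|U)\ge I(Y;Z|U)$. For the last claim, combine $I(V;Y)+I(U;Y|V)+H(Y|U)=H(Y)$ with
\[
I(U;Z|V)\le I(U;Y|V)+I(U;Z|Y)\le I(U;Y|V)+I(X;Z|Y)+\Delta.\qedhere
\]
\end{proof}

\subsection{Capacity Region with a Common Link}

Consider $(f,W)$ with a rate-$C_0$ link. Let $\mathscr R$ be the set of rate-tuples that satisfy
\begin{subequations}\label{eq:R}
\begin{align}
\rho_1&\le C_0+H(Y)-\Delta\label{eq:R1}\\
\rho_2&\le C_0+I(T;Z)\label{eq:R2}\\
\rho_3&\le C_0+H(Y)+I(U;Z)-\Delta\label{eq:R3}\\
\rho_4&\le C_0+H(Y|U)+I(U;Z)-\Delta\label{eq:R4}
\end{align}
\end{subequations}
for some PMF \eqref{eq:pmf}. It suffices to take $|\mathcal T|\le|\cX|+3$ and $|\cU|\le|\mathcal T|(|\cX||\cZ|+2)$, so $\mathscr R$ is compact (Appendix~\ref{app:conv}). Put $\kappa_0=\log\max\{|\cX|,|\cZ|\}$.

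\begin{theorem}[Capacity with feedback and P-MSI]\label{th:cap}
For every SD-BC with a rate-$C_0$ link, $\CFB\subseteq\mathscr R$. Conversely, let $\bR\in\mathscr R$.
\begin{enumerate}
\item Suppose that Receiver~$\cY$ has F-MSI or that $(f,W)$ is symmetric. If $\min\{\rho_1,\rho_2\}<C_0-\kappa_0$, then $\bR\in\CFB$.
\item For every $(f,W)$ and $\epsilon>0$ there is a constant $\kappa$, independent of $C_0$ and $\bR$, with the following property. If $R_\cY^{(c)}\le R_\cZ^{(c)}$ and $\min\{\rho_1,\rho_2\}<C_0-\kappa$, then $\bR\ominus\epsilon\in\CFB$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof is in Appendix~\ref{app:cap}.
\end{proof}

The condition on $\min\{\rho_1,\rho_2\}$ asks that one of the receivers have some rate to spare. In the setting of the feedback theorem of \cite{BW}, it holds throughout $\mathscr R$ once the link is fast enough.

\begin{corollary}[Private messages, no MSI at $\cZ$]\label{co:private}
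Let $R=R_\cY^{(c)}=0$, and consider the rates that satisfy
\begin{align*}
R_\cY&\le C_0+H(Y)-I(U;Z|X)\\
R_\cZ&\le C_0+I(T;Z)\\
R_\cY+R_\cZ&\le C_0+H(Y|U)+I(U;Z)-I(U;Z|X)
\end{align*}
for some PMF \eqref{eq:pmf}. For $C_0>3\kappa_0$ this is the perfect-feedback capacity region if Receiver~$\cY$ has F-MSI, and also, whatever its MSI, if $(f,W)$ is symmetric. For every $(f,W)$, with or without MSI at $\cY$, the Hausdorff distance between this region and the perfect-feedback capacity region tends to zero as $C_0\to\infty$.
\end{corollary}

\begin{proof}
Here $\rho_3\le\rho_4$, so \eqref{eq:R3} is redundant. By \eqref{eq:sum}, $\rho_1+\rho_2=\rho_4\le C_0+\log|\cX|$. Hence $\min\{\rho_1,\rho_2\}<C_0-\kappa$ whenever $C_0>2\kappa+\log|\cX|$.
\end{proof}

\subsection{Coding Schemes}

The direct part uses two codes. The first needs no link. The encoder sends a superposition codeword with cloud-center $T$ and satellite $X$, and it scrambles the codeword with group elements selected by $M_\cZ^{(p)}$. Receiver~$\cY$ does not notice the scrambling. Once the feedback has arrived, the encoder picks a $U$-codeword and places its index in the next cloud-center.

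\begin{proposition}[First code]\label{pr:first}
Fix a symmetry group $\Gamma$ of an SD-BC, possibly trivial, and a PMF \eqref{eq:pmf}. Let $G$ be uniform on $\Gamma$ and independent of $(U,X,Z)$, and put $\bar Z=GZ$. Then $\CFB$ contains every rate-tuple with
\begin{subequations}\label{eq:in}
\begin{align}
\rho_1&<H(Y)-\Delta\label{eq:i1}\\
\rho_2&<H(\bar Z)-H(Z|T)-I(U;X|T,Z)\label{eq:i2}\\
\rho_3&<H(Y)+H(\bar Z|U)-H(Z|U)-\Delta\label{eq:i3}\\
\rho_4&<H(Y|U)+H(\bar Z)-H(Z|U)-\Delta.\label{eq:i4}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
The proof is in Appendix~\ref{app:first}.
\end{proof}

The second code is Marton's, followed by a description $D$ that is sent over the link. It is a simple instance of the scheme in \cite{SW}.

\begin{proposition}[Second code]\label{pr:second}
Consider an SD-BC with a rate-$C_0$ link, perfect feedback, and no MSI. Let $X$ be a function of $(A,B)$, let $Z$ have law $W(\cdot|X)$ given $(A,B)$, and let $D$ be jointly distributed with $(A,B,Z)$. Put
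\[
J=I(D;A,B,Z),\quad I_1=I(A;Y,D),\quad I_2=I(B;Z,D),\quad I_{12}=I_1+I_2-I(A;B).
\]
The capacity region contains every $(R,R_\cY,R_\cZ)$ with $R<C_0-J$ and
\[
R+R_\cY\le C_0+I_1-J,\quad R+R_\cZ\le C_0+I_2-J,\quad R+R_\cY+R_\cZ\le C_0+I_{12}-J .
\]
\end{proposition}

\begin{proof}
The proof is in Appendix~\ref{app:second}.
\end{proof}

We use the second code when the channel has no symmetry. The description $D$ is then a uniformly random permutation of a large alphabet, a device reminiscent of the permuted tables in \cite{FKN}. Describing it takes many link bits, but these bits also carry message information for one receiver. The same permutation tells the other receiver how to read its channel output.

\begin{remark}[What remains open]\label{re:open}
On an arbitrary SD-BC with perfect feedback and F-MSI at $\cY$, the constraints of Theorem~\ref{th:outer} (with $V=U$) and Proposition~\ref{pr:first} (with trivial $\Gamma$) differ only by the term $I(U;X|T,Z)$ in \eqref{eq:i2}. We do not know how to close this gap without a link, or when $\rho_1$ and $\rho_2$ are both close to $C_0$. For nonsymmetric channels without F-MSI, we also leave open the case $R_\cY^{(c)}>R_\cZ^{(c)}$ and whether Part~2 of Theorem~\ref{th:cap} holds with $\epsilon=0$.
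\end{remark}

\section{How Much Feedback Can Help}\label{sec:gain}

The two theorems in this section hold for every SD-BC and all five rates. No link is assumed.

\subsection{The Largest Gain}

\begin{theorem}[Factor $3/2$]\label{th:factor}
For every SD-BC,
\[
\CP\subseteq\CFB\subseteq\tfrac32\,\CP .
\]
The constant is optimal. Without MSI and without a common message, the ratio of the sum-rate capacities with and without feedback has supremum $3/2$ over all SD-BCs.
\end{theorem}

The inclusion is proved in Appendix~\ref{app:gain}. Optimality is shown by the next example, whose no-feedback bound is proved in Appendix~\ref{app:exfactor}.

\begin{example}[Approaching $3/2$]\label{ex:factor}
Fix an integer $k\ge3$ and a large integer $q$, and put $K=4k^2$ and $N=q^k$. Given maps $h_1,\dots,h_K\colon\mathbb Z_N\to\mathbb Z_N$, let $X=(X_1,X_2)\in\mathbb Z_N^2$ and
\[
Y=X_1,\qquad Z=\bigl(S,\,X_2+h_S(X_1)\bigr),
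\]
where $S$ is uniform on $\{1,\dots,K\}$ and independent of $X$. Add a link of rate $\log(KN)$.

With feedback, the encoder conveys two symbols $a_1,a_2$ to $\cY$ and one symbol $b$ to $\cZ$ per channel use. It sends $X=(a_1,a_2+b)$, learns $S$, and in the next channel use puts $(S,\,a_2+h_S(a_1))$ on the link. Each receiver recovers its symbols by a subtraction. Thus the sum-rate $3k\log q$ is achievable with $\RFB=\log K$ and no MSI.

For suitable $h_1,\dots,h_K$, the no-feedback sum-rate capacity is at most $(2k+2)\log q+\log(2K)$. The ratio of the two bounds tends to $3k/(2k+2)$ as $q\to\infty$, and this tends to $3/2$ as $k\to\infty$.
\end{example}

\subsection{Low-Rate Feedback}

\begin{theorem}[Square-root law]\label{th:root}
Let $\bR\in\CFB(\RFB)$ and $r=\min\{\RFB,\ \log|\cY|-\rho_1\}$. Then
\[
\bR\ominus\bigl(4\sqrt r\,\log(e|\cZ|)\bigr)\in\CP .
\]
\end{theorem}

\begin{proof}
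The proof is in Appendix~\ref{app:gain}.
\end{proof}

In particular, Theorem~\ref{th:BW} remains true if $o(n)$ feedback bits are allowed. Also, even perfect feedback is useless when $R+R_\cY=\log|\cY|$. The latter is a broadcast counterpart of Merhav and Weissman's result that feedback does not increase the Gelfand--Pinsker capacity \cite{MW}. The next example, analyzed in Appendix~\ref{app:exbinary}, shows that the order $\sqrt{\RFB}$ is attained.

\begin{example}[Sum-rate capacity at every feedback rate]\label{ex:binary}
Over $\mathbb F_2$, let $X=(X_1,X_2)$ and
\[
Y=X_1,\qquad Z=(S,\,X_2+SX_1),
\]
where $S$ is a uniform bit independent of $X$. This channel is symmetric: $(g_0,g_1)\in\mathbb F_2^2$ adds $g_0+g_1X_1$ to $X_2$ and $(g_1,g_0)$ to $Z$. Add a rate-$2$ link, and let $R=R_\cY^{(c)}=0$. With or without MSI at $\cY$, the sum-rate capacity is
\begin{equation}\label{eq:curve}
4-\hb^{-1}\bigl([1-\RFB]^+\bigr).
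\end{equation}
As $\RFB\downarrow0$, this is $7/2+\sqrt{\RFB(\ln2)/2}+o(\sqrt{\RFB})$.

The feedback bound of \cite[Appendix~I]{BW} reads $R_\cY\le H(Y)$, $R_\cZ\le I(U;Z)$, and $R_\cY+R_\cZ\le I(X;Y,Z|U)+I(U;Z)$, with the link included in $X$, $Y$, and $Z$. For uniform inputs and $U=X_0$ it admits $(R_\cY,R_\cZ)=(3,1)$. By Theorem~\ref{th:root} and \eqref{eq:curve}, however, $R_\cY=3$ forces $R_\cZ\le1/2$.
\end{example}

\appendix

\section{Proof of Theorem~\ref{th:outer}}\label{app:outer}

Fix a sequence of reliable codes. Put $L_0=(M,M_\cY^{(c)},M_\cZ^{(c)})$, $L=(L_0,M_\cZ^{(p)})$, and
\[
T_i=(L,Z^{i-1}),\qquad V_i=(L_0,Z^{i-1},Y_{i+1}^n),\qquad U_i=(L,Z^{i-1},Y_{i+1}^n).
\]
The variables $V_i$ and $U_i$ are those of \cite{BW}. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put $T=(T_Q,Q)$, $V=(V_Q,Q)$, $U=(U_Q,Q)$, and $(X,Y,Z)=(X_Q,Y_Q,Z_Q)$. The input $X_i$ is a function of $(\bM,Z^{i-1})$, and given this pair $Z_i$ has law $W(\cdot|X_i)$. The PMF is therefore of the form \eqref{eq:pmf}.

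With feedback, $Y_{i+1}^n$ can depend on $Z_i$, so $\Delta$ can be positive. The key estimate is
\begin{align}
n\RFB&\stackrel{(a)}\ge H(Y^n|\bM)\stackrel{(b)}=I(Y^n;Z^n|\bM)\nonumber\\
&=\sum_{i=1}^n\bigl[H(Z_i|X_i)-H(Z_i|\bM,Z^{i-1},Y^n)\bigr]\nonumber\\
&\stackrel{(c)}\ge\sum_{i=1}^n\bigl[H(Z_i|X_i)-H(Z_i|X_i,U_i)\bigr]\stackrel{(d)}=n\Delta .\label{eq:key}
\end{align}
Here $(a)$ holds because $Y^n$ is a function of $(\bM,F^n)$; $(b)$ because $Y^n$ is a function of $(\bM,Z^n)$; $(c)$ because $(X_i,U_i)$ is a function of $(\bM,Z^{i-1},Y^n)$; and $(d)$ because $H(Z|X,Q)=H(Z|X)$.

Next, $H(Y_i|U_i)-H(Z_i|U_i)=H(Z^{i-1},Y_i^n|L)-H(Z^i,Y_{i+1}^n|L)$. Summing over $i$, and doing the same with $L_0$, gives a form of Csisz\'ar's sum identity that needs no Markov assumption:
\begin{align}
H(Y^n|L)-H(Z^n|L)&=n\bigl[H(Y|U)-H(Z|U)\bigr],\label{eq:cs1}\\
H(Y^n|L_0)-H(Z^n|L_0)&=n\bigl[H(Y|V)-H(Z|V)\bigr].\label{eq:cs2}
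\end{align}
By Fano's inequality, the independence of the messages, and \eqref{eq:key}, there are $\epsilon_n\to0$ with
\begin{align}
n(\rho_1-\epsilon_n)&\le I(\bM;Y^n)\le nH(Y)-n\Delta,\label{eq:f1}\\
n(\rho_2-\epsilon_n)&\le I(L;Z^n)\le nH(Z)-H(Z^n|L),\label{eq:f2}\\
n(R+R_\cY^{(c)}-\epsilon_n)&\le I(L_0;Y^n)\le nH(Y)-H(Y^n|L_0),\label{eq:f3}\\
n(R_\cY^{(p)}-\epsilon_n)&\le I(\bM;Y^n|L)\le H(Y^n|L)-n\Delta,\label{eq:f4}\\
n(R_\cZ^{(p)}-\epsilon_n)&\le I(L;Z^n|L_0)=H(Z^n|L_0)-H(Z^n|L).\label{eq:f5}
\end{align}
Up to $3\epsilon_n$, the five constraints follow:
\begin{itemize}
\item \eqref{eq:o1} is \eqref{eq:f1}.
\item \eqref{eq:o2} is \eqref{eq:f2}, because $H(Z^n|L)=nH(Z|T)$.
\item \eqref{eq:o3} is the sum of \eqref{eq:f3}--\eqref{eq:f5}, by \eqref{eq:cs1} and \eqref{eq:cs2}.
\item \eqref{eq:o4} is the sum of \eqref{eq:f2} and \eqref{eq:f4}, by \eqref{eq:cs1}.
\item \eqref{eq:o5} follows by adding \eqref{eq:f3} to \eqref{eq:o4}, because $H(Y^n|L_0)\ge nH(Y|V)$.
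\end{itemize}
Each RHS of \eqref{eq:out} dominates a sum of mutual informations and is thus nonnegative. Hence $\bR\ominus3\epsilon_n$ satisfies \eqref{eq:out}, and $\Delta\le\RFB$ by \eqref{eq:key}. Letting $n\to\infty$ completes the proof.\qed

\section{Proof of Proposition~\ref{pr:first}}\label{app:first}

Split $M_\nu^{(p)}$ into a cloud part $m_{\nu,c}$ and a satellite part $m_{\nu,s}$, of rates $R_{\nu,c}$ and $R_{\nu,s}$. Fix $\hat R>I(U;X,Z|T)$. We use $b$ blocks of length $n$, each with fresh messages and an independent codebook.

\emph{Codebook generation:} For each cloud index
\[
\ell=\bigl(m,m_\cY^{(c)},m_\cZ^{(c)},m_{\cY,c},m_{\cZ,c},k'\bigr),\qquad 1\le k'\le2^{n\hat R},
\]
draw $\mathbf t(\ell)$ IID from $p(t)$. Given $\mathbf t(\ell)$, independently draw words $\mathbf x(\ell,m_{\cY,s})$ from $\prod_ip(x_i|t_i)$, words $\mathbf u(\ell,k)$, $1\le k\le2^{n\hat R}$, from $\prod_ip(u_i|t_i)$, and words $\mathbf g(\ell,m_{\cZ,s})$ uniformly from $\Gamma^n$.

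\emph{Encoding:} Let $k_0=1$. In Block~$j$ the encoder forms $\ell$ with $k'=k_{j-1}$ and sends $\mathbf g\mathbf x$, with the group acting componentwise. The receivers observe $\mathbf y=f(\mathbf x)$ and $\bar{\mathbf z}$. The encoder computes $\mathbf z=\mathbf g^{-1}\bar{\mathbf z}$ and picks $k_j$ so that $(\mathbf u(\ell,k_j),\mathbf x,\mathbf z)$ is typical, or $k_j=1$ if this is impossible.

The last index $k_b$ is sent to both receivers in $O(n)$ further channel uses, which is negligible as $b\to\infty$. This can be done because both receivers have positive capacity: \eqref{eq:i1} gives $H(Y)>0$, and \eqref{eq:i2} gives $I(T,G;\bar Z)>0$.

\emph{Decoding:} The receivers decode backwards. In Block~$j$ each knows $k_j$ and considers only the $\ell$ that agree with its MSI. Receiver~$\cY$ looks for the unique $(\ell,m_{\cY,s})$ for which $(\mathbf u(\ell,k_j),\mathbf x(\ell,m_{\cY,s}),\mathbf y)$ is typical. Receiver~$\cZ$ looks for the unique $(\ell,m_{\cZ,s})$ for which $(\mathbf u(\ell,k_j),\mathbf g(\ell,m_{\cZ,s}),\bar{\mathbf z})$ is typical. Both thereby learn $k_{j-1}$.

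\emph{Analysis:} It suffices to bound the error in Block~$j$ when the receivers are given the true $k_j$. The index $k_{j-1}$ is independent of this block's codebook. By the symmetry, given the codebook and the transmitted indices, $\mathbf z$ has law $W^n(\cdot|\mathbf x)$, whatever $\mathbf g$ is. By the covering and conditional typicality lemmas, the true indices thus pass both tests with probability tending to one.

The codewords of a wrong cloud are independent of $(\mathbf y,\bar{\mathbf z},k_j)$. Such a pair $(\mathbf u,\mathbf x)$ passes the test of $\cY$ with probability at most
\[
2^{n[H(U,X|Y)-H(U)-H(X|T)+\delta(\epsilon)]}=2^{-n[H(Y)+I(U;X|T)-\delta(\epsilon)]}.
\]
In the true cloud, a wrong $\mathbf x$ is conditionally independent of $(\mathbf u(\ell,k_j),\mathbf y)$ given $\mathbf t$, and a wrong $\mathbf g$ is independent of $(\mathbf u(\ell,k_j),\bar{\mathbf z})$. By the union bound and the packing lemma, decoding is reliable if
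\begin{align*}
\rho_1+R_{\cZ,c}+\hat R&<H(Y)+I(U;X|T),\\
R_{\cY,s}&<I(X;U,Y|T)=I(U;X|T)+H(Y|U)=:s_\cY,\\
\rho_2+R_{\cY,c}+\hat R&<I(U,G;\bar Z)=H(\bar Z)-H(Z|U),\\
R_{\cZ,s}&<I(G;U,\bar Z)=H(\bar Z|U)-H(Z|U)=:s_\cZ .
\end{align*}
The condition on $R_{\nu,s}$ is not needed if $R_{\nu,s}=0$. Take $R_{\nu,s}=\min\{R_\nu^{(p)},[s_\nu-\eta]^+\}$ and $\hat R=I(U;X,Z|T)+\eta$. Then
\[
\rho_1+R_{\cZ,c}\le\max\{\rho_1,\rho_3-s_\cZ+\eta\},\qquad
\rho_2+R_{\cY,c}\le\max\{\rho_2,\rho_4-s_\cY+\eta\}.
\]
Since $I(U;X,Z|T)=I(U;X|T)+\Delta=I(U;Z|T)+I(U;X|T,Z)$, the conditions follow from \eqref{eq:in} for small $\eta>0$.\qed

\section{Proof of Proposition~\ref{pr:second}}\label{app:second}

If $I_{12}\le0$, the link alone suffices. Otherwise choose nonnegative $r_1\le\min\{R_\cY,I_1\}$ and $r_2\le\min\{R_\cZ,I_2\}$ with the largest sum not exceeding $I_{12}$. Then
\[
r_0:=R+R_\cY+R_\cZ-r_1-r_2=\max\bigl\{R+R_\cY+R_\cZ-I_{12},\ R+[R_\cY-I_1]^++[R_\cZ-I_2]^+\bigr\}.
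\]
By the hypotheses and $I_{12}\le I_1+I_2$, we have $r_0\le C_0-J$. After scaling all rates down slightly, we may assume that $r_0<C_0-J$, that $r_1+r_2<I_{12}$, and that $r_i<I_i$ whenever $r_i>0$. Choose $e_1,e_2>0$ with $e_1+e_2>I(A;B)$ and with $r_i+e_i<I_i$ whenever $r_i>0$.

In each block, a rate-$r_1$ part of $M_\cY$ selects a bin of $2^{ne_1}$ IID words $\mathbf a$, and a rate-$r_2$ part of $M_\cZ$ selects a bin of $2^{ne_2}$ IID words $\mathbf b$. By the mutual covering lemma, the bins contain a typical pair with high probability. The encoder sends the corresponding $\mathbf x$. It then looks for a word $\mathbf d$ that is jointly typical with $(\mathbf a,\mathbf b,\mathbf z)$ in an independent IID codebook of rate $C_0-r_0>J$. This succeeds with high probability by the conditional typicality and covering lemmas.

In the next block, the link carries the index of $\mathbf d$ and the remaining message parts, which have rate $r_0$. Receiver~$\cY$ finds the bin containing a word jointly typical with $(\mathbf y,\mathbf d)$, and Receiver~$\cZ$ does the same with $(\mathbf z,\mathbf d)$. Words in wrong bins are independent of these pairs, so the packing lemma shows that decoding is reliable. The one extra block at the end is negligible when there are many blocks.\qed

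\section{Proof of Theorem~\ref{th:cap}}\label{app:cap}

\subsection{Direct Part: F-MSI at $\cY$ or a Symmetric Channel}

Let $\bR$ satisfy \eqref{eq:R} and $\min\{\rho_1,\rho_2\}<C_0-\kappa_0$. We first arrange that, in addition,
\begin{equation}\label{eq:extra}
\rho_2\le C_0+I(T;Z)-I(U;X|T,Z).
\end{equation}
If $\rho_2<C_0-\kappa_0$, this already holds, because $I(U;X|T,Z)\le\log|\cX|$. Otherwise $\rho_1<C_0-\kappa_0$, and we replace $U$ by $(T,Z)$. Then \eqref{eq:R1} still holds, because $\Delta\le\log|\cZ|$. By \eqref{eq:id} and \eqref{eq:sum}, the RHSs of \eqref{eq:R3} and \eqref{eq:R4} do not decrease. Finally, \eqref{eq:extra} now coincides with \eqref{eq:R2}.

Apply Proposition~\ref{pr:first} to the channel with the link. Take $X_0$ uniform and independent of $(U,X,Z)$, use the auxiliaries $(X_0,T)$ and $(X_0,U)$, and let $\Gamma$ leave $X_0$ fixed. This adds $C_0$ to each RHS of \eqref{eq:in}. Since $H(\bar Z)\ge H(\bar Z|G)=H(Z)$, the nonstrict forms of \eqref{eq:i1}, \eqref{eq:i2}, and \eqref{eq:i4} follow from \eqref{eq:R1}, \eqref{eq:extra}, and \eqref{eq:R4}.

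It remains to check \eqref{eq:i3}. With F-MSI at $\cY$, take $\Gamma$ trivial. Then $\rho_3=\rho_1$, and \eqref{eq:i3} coincides with \eqref{eq:i1}. For a symmetric channel, take $\Gamma$ transitive on $\cZ$. Then $H(\bar Z|U)=\log|\cZ|\ge H(Z)$, and the nonstrict form of \eqref{eq:i3} follows from \eqref{eq:R3}.

All four RHSs are at least $C_0-\kappa_0>0$. Hence $\lambda\bR$ satisfies the strict inequalities for every $\lambda\in(0,1)$, and $\bR\in\CFB$.

\subsection{Direct Part: Arbitrary Channels}

Let $R_\cY^{(c)}\le R_\cZ^{(c)}$. Add $M_\cY^{(c)}$ bitwise to an equally long part of $M_\cZ^{(c)}$, and treat the sum as a common message. Each receiver can undo the addition with its MSI. It thus suffices to achieve the triple $(R+R_\cY^{(c)},R_\cY^{(p)},R_\cZ-R_\cY^{(c)})$ without MSI. This triple has the same $\rho_1$, $\rho_2$, and $\rho_4$ as $\bR$.

Fix a PMF \eqref{eq:pmf} under which $X$ is a function of $(Y,U)$, and put
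\[
\theta_1=H(Y)-\Delta,\qquad\theta_2=I(T;Z),\qquad\theta_4=H(Y|U)+I(U;Z)-\Delta .
\]
We show that there is a $\kappa'$, independent of $C_0$, such that a triple is in the capacity region whenever
\begin{equation}\label{eq:claim}
\rho_i\le C_0+\theta_i-\epsilon/2\quad(i=1,2,4)\qquad\text{and}\qquad\min\{\rho_1,\rho_2\}<C_0-\kappa' .
\end{equation}
Let $(\bT,\bU,\bX,\bY,\bZ)$ consist of $m$ IID copies of $(T,U,X,Y,Z)$. We apply Proposition~\ref{pr:second} in two ways to the $m$-fold channel, whose link has rate $mC_0$.

\medskip
\emph{Receiver~$\cZ$ has rate to spare.} Let $U'=\bU$ if $(\bU,\bX)$ is $\eta$-typical, and let $U'=\bX$ otherwise. Its alphabet $\cU'$ is the disjoint union of $\cU^m$ and $\cX^m$. The atypical case has vanishing probability, so $H(U'|\bU)$ and $H(\bU|U')$ are $o(m)$. Replacing $\bU$ by $U'$ therefore changes any joint entropy by $o(m)$.

The input $\bX$ is a function of $(\bY,U')$. Let $c_{\mathbf y}(u)$ be its value at $(\mathbf y,u)$ if that pair has positive probability, and let $c_{\mathbf y}(u)=\bot$ otherwise. By the size bound for conditionally typical sets,
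\begin{equation}\label{eq:class}
|c_{\mathbf y}^{-1}(\mathbf x)|\le2^{m(H(U|X)+\delta(\eta))}+1,\qquad\mathbf x\in\cX^m .
\end{equation}
Let $D$ be a uniformly random permutation of $\cU'$, independent of $(U',\bX,\bZ)$, and define
\[
A=\bigl(\bY,\ c_{\bY}\circ D^{-1}\bigr),\qquad B=D(U').
\]
Then $\bX=(c_{\bY}\circ D^{-1})(B)$ is a function of $(A,B)$.

Suppose that $u,\tilde u\in c_{\mathbf y}^{-1}(\mathbf x)$, and let $\sigma$ be the transposition of $u$ and $\tilde u$. Replacing $D$ by $D\circ\sigma$ preserves the law of $D$, leaves $c_{\mathbf y}\circ D^{-1}$ unchanged, and turns $D(u)$ into $D(\tilde u)$. So the law of $(A,B)$ given $(U',\bX,\bZ)$ depends only on $\bX$. Consequently $\bZ$ has law $W^m(\cdot|\bX)$ given $(A,B)$, as Proposition~\ref{pr:second} requires.

Given $D$, the pairs $(A,B)$ and $(\bY,U')$ determine each other. With $\Delta'=I(U';\bZ|\bX)$ we obtain
\begin{align*}
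J&=H(A,B)+H(\bZ|\bX)-H(\bY,U',\bZ)=H(A,B)-H(\bY,U')+\Delta',\\
I_1&=H(A),\qquad I_2=H(B)-H(U'|\bZ).
\end{align*}
It follows that
\[
I_{12}-J=H(\bY|U')+I(U';\bZ)-\Delta'=m\theta_4+o(m)
\]
and
\begin{align*}
I_1-J&=H(\bY)-\Delta'+H(U'|\bY)-H(B|A)\\
&\stackrel{(a)}\ge H(\bY)-\Delta'+H(U'|\bX)-H(B|A,\bX)\\
&\stackrel{(b)}\ge m\bigl(\theta_1-\delta(\eta)\bigr)-o(m).
\end{align*}
Here $(a)$ holds because $H(U'|\bY)=H(\bX|\bY)+H(U'|\bX)$ and $H(B|A)\le H(\bX|\bY)+H(B|A,\bX)$; and $(b)$ holds because $(A,\bX)$ confines $B$ to a set whose size is bounded by \eqref{eq:class}.

Fix $\eta$ small and then $m$ large, so that both losses are at most $m\epsilon/2$. Proposition~\ref{pr:second} now covers every triple that satisfies the first part of \eqref{eq:claim} and $\rho_2<C_0-J/m$. Indeed, the last inequality implies the proposition's conditions on $R$ and on $R+R_\cZ$.

\medskip
\emph{Receiver~$\cY$ has rate to spare.} Fix an order on each fiber $\{\mathbf x:f(\mathbf x)=\mathbf y\}$. For each $(\mathbf t,\mathbf z)$, let $\tau_{\mathbf t,\mathbf z}$ be the permutation of $\cX^m$ that maps the $j$-th most likely element of each fiber, given $(\mathbf t,\mathbf z)$, to the $j$-th element of that fiber. Ties are broken arbitrarily. Let $N$ be the rank of $\bX$ in its fiber in this likelihood order, given $(\bT,\bZ)$. Then $N\le1/p(\bX|\bY,\bT,\bZ)$. Comparing the law of $N$ with the PMF proportional to $1/j$ on $\{1,\dots,|\cX|^m\}$ gives
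\begin{equation}\label{eq:rank}
H(N)\le\mathbb E[\log N]+\log(1+m\ln|\cX|)\le mH(X|Y,T,Z)+o(m).
\end{equation}
Let $\Pi$ be a uniformly random permutation of $\cX^m$, independent of $(\bT,\bX,\bZ)$, and define
\[
A=\Pi(\bX),\qquad B=(\bT,\Pi),\qquad D=\Pi\circ\tau_{\bT,\bZ}^{-1}.
\]
Then $\bX$ is a function of $(A,B)$, and $\bZ$ has law $W^m(\cdot|\bX)$ given $(A,B)$. The permutation $D$ is a function of $(B,\bZ)$ and is independent of $(\bT,\bX,\bZ)$. Hence $J=H(D)$ and $I_2=I(\bT;\bZ)+H(D)$, that is, $I_2-J=m\theta_2$.

Moreover, $A=D(\tau_{\bT,\bZ}(\bX))$ is a function of $(D,\bY,N)$. By \eqref{eq:rank} and \eqref{eq:sum},
\begin{align*}
I_{12}-J&=m\theta_2+H(A|B)-H(A|\bY,D)\\
&\ge m\bigl[I(T;Z)+H(X|T)-H(X|Y,T,Z)\bigr]-o(m)\\
&=m\bigl[I(X;Z)+H(Y|T,Z)\bigr]-o(m)\ \ge\ m\theta_4-o(m).
\end{align*}
For a fixed large $m$, Proposition~\ref{pr:second} thus covers every triple that satisfies the first part of \eqref{eq:claim} and $\rho_1<C_0-J/m$. Taking for $\kappa'$ the larger of the two values of $J/m$ shows that \eqref{eq:claim} is sufficient.

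\medskip
\emph{Uniformity.} The vectors $(\theta_1,\theta_2,\theta_4)$ of all PMFs \eqref{eq:pmf} form a bounded set, and their entries are at least $-\log|\cZ|$. Choose finitely many PMFs such that every such vector exceeds the vector of one of them by at most $\epsilon/2$ in each entry. By Remark~\ref{re:prop}, we may assume that $X$ is a function of $(Y,U)$ under each chosen PMF. Let $\kappa$ exceed $\log|\cZ|+\epsilon$ and the finitely many constants $\kappa'$. If $\bR$ is as in Part~2 of the theorem, then $\bR\ominus\epsilon$ still has $R_\cY^{(c)}\le R_\cZ^{(c)}$ and satisfies \eqref{eq:claim} for one of the chosen PMFs. Hence $\bR\ominus\epsilon\in\CFB$.

\subsection{Converse}\label{app:conv}

Apply Theorem~\ref{th:outer} to the channel with the link, and put $T'=(T,X_0)$ and $U'=(U,X_0)$. The PMF of $(T',U',X,Z)$ is of the form \eqref{eq:pmf}, and the penalty is $I(U;X_0,Z|X_0,X)=I(U';Z|X)$. By the chain rule,
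\begin{align*}
H(X_0,Y)&\le C_0+H(Y),\\
I(T;X_0,Z)&\le C_0+I(T';Z),\\
H(X_0,Y|U)+I(U;X_0,Z)&=H(X_0)+H(Y|U')+I(U;Z|X_0)\\
&\le C_0+H(Y|U')+I(U';Z).
\end{align*}
Since $V$ is a function of $U$, we also have
\begin{align*}
&I(V;X_0,Y)+H(X_0,Y|U)+I(U;X_0,Z|V)\\
&\qquad=H(X_0)+I(V;Y|X_0)+H(Y|U')+I(U;Z|V,X_0)\\
&\qquad\le C_0+H(Y)+I(U';Z).
\end{align*}
Thus $\CFB(\RFB)$ lies in the closure of the set of tuples that satisfy \eqref{eq:R} with $\Delta\le\RFB$. As in Remark~\ref{re:prop}, $X$ may be taken to be a function of $(Y,U)$.

Finally, the RHSs of \eqref{eq:R} are determined by $p(x)$, $H(Z|T)$, and the three entropies $H(Y|U)$, $H(Z|U)$, and $H(Z|X,U)$. For each $t$, the support lemma leaves at most $|\cX||\cZ|+2$ values of $U$ while preserving $p(x,z|t)$ and the three entropies given $T=t$. A second application leaves at most $|\cX|+3$ values of $T$ while preserving $p(x)$ and all four entropies. Hence $\mathscr R$ is compact, and $\CFB\subseteq\mathscr R$.\qed

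\section{Proofs of Theorems~\ref{th:factor} and~\ref{th:root}}\label{app:gain}

Since $\CP$ is closed, it suffices in both proofs to consider a tuple $\bR$ that satisfies \eqref{eq:out}.

\subsection{The Inclusion in Theorem~\ref{th:factor}}

By Remark~\ref{re:prop},
\[
\rho_1\le H(Y),\quad\rho_2\le I(T;Z)\le I(X;Z),\quad\rho_3\le I(X;Y,Z),\quad\rho_4\le I(X;Z)+H(Y|T).
\]
Let $Q$ be uniform on $\{1,2,3\}$ and independent of $(T,X,Z)$. Let $(V_Q,U_Q)$ be $(Y,X)$, $(\emptyset,T)$, or $(\emptyset,\emptyset)$ according to whether $Q$ is $1$, $2$, or $3$. Evaluate \eqref{eq:BW} with the auxiliaries $(Q,V_Q)$ and $(Q,U_Q)$. Multiplied by three, its five RHSs are the LHSs below:
\begin{align*}
3H(Y)&\ge2\rho_1,\\
I(X;Z)+I(T;Z)&\ge2\rho_2,\\
I(X;Y,Z)+H(Y|T)+I(T;Z)+H(Y)&\ge\rho_3+\rho_2+\rho_1\ge2\rho_3,\\
I(X;Z)+H(Y|T)+I(T;Z)+H(Y)&\ge\rho_4+\rho_2+\rho_1\ge2\rho_4,\\
I(X;Z)+H(Y|T)+I(T;Z)+2H(Y)&\ge2(\rho_1+\rho_2).
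\end{align*}
By Theorem~\ref{th:BW}, $\frac23\bR\in\CP$.\qed

\subsection{Theorem~\ref{th:root}}

We first show that if two PMFs $P$ and $P'$ of a pair $(U,Z)$ have relative entropy $D(P\|P')\le r$, then
\begin{equation}\label{eq:cont}
|H_P(Z|U)-H_{P'}(Z|U)|\le2\sqrt r\,\log(e|\cZ|).
\end{equation}
For a positive vector $\psi$ in the Euclidean unit ball, put $p(z|u)=\psi(u,z)^2/\sum_{z'}\psi(u,z')^2$ and $\Phi(\psi)=-\sum_{u,z}\psi(u,z)^2\ln p(z|u)$. The partial derivatives of $\Phi$ are $-2\psi(u,z)\ln p(z|u)$. Because $\ln^2$ is concave on $[e,\infty)$,
\[
\sum_zp(z|u)\ln^2p(z|u)\le\sum_zp(z|u)\ln^2\frac e{p(z|u)}\le\ln^2(e|\cZ|).
\]
So $\Phi$ is $2\ln(e|\cZ|)$-Lipschitz on this convex set and, by continuity, on its closure. Now $\Phi(\sqrt P)$ is $H_P(Z|U)$ in nats. The squared Hellinger distance is at most the relative entropy in nats, so $\|\sqrt P-\sqrt{P'}\|_2^2\le r$. This proves \eqref{eq:cont}.

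Let $P$ be the PMF for which $\bR$ satisfies \eqref{eq:out}, and put $P'(u,x,z)=P(u,x)W(z|x)$. Then $D(P\|P')=\Delta$, and $\Delta\le r$ by \eqref{eq:o1} and $\Delta\le\RFB$. Under $P'$, $V-U-X-Z$ is a Markov chain. The two PMFs agree on $(U,X)$ and on $(T,X,Z)$, so
\[
\rho_2\le I_{P'}(T;Z)\le I_{P'}(U;Z).
\]
In the other constraints, only $H(Z|U)$ and $H(Z|V)$ change when $P$ is replaced by $P'$. By the data-processing inequality, \eqref{eq:cont} applies to both. Hence $\bR$ satisfies \eqref{eq:BW} under $P'$ up to $4\sqrt r\log(e|\cZ|)$, and the claim follows from Theorem~\ref{th:BW}.\qed

\section{Analysis of Example~\ref{ex:factor}}\label{app:exfactor}

We need maps for which no choice of $X_2$ can cancel $h_S(X_1)$ for many values of $S$. Such families are close relatives of mergers; see, e.g., \cite{DW}.

\begin{lemma}\label{le:merger}
For fixed $k$ and all sufficiently large $q$, there are maps $h_1,\dots,h_K$ such that every pair $(X_1,X_2)$ of $\mathbb Z_N$-valued random variables satisfies
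\[
H(X_1)-\frac1K\sum_{s=1}^KH\bigl(X_2+h_s(X_1)\bigr)\le\log(2q^2).
\]
\end{lemma}

\begin{proof}
Let $q\ge K^4$, and draw all values $h_s(x)$ independently and uniformly. Fix an integer $1\le t\le N/q$ and sets $\mathcal B_1,\dots,\mathcal B_K\subseteq\mathbb Z_N$ of size $t$. Call $x$ \emph{covered} if there is a $c$ such that $c+h_s(x)\in\mathcal B_s$ for at least $4k$ indices $s$. These events are independent for different $x$, and each has probability at most
\[
N\,K^{4k}\,(t/N)^{4k}\le N\cdot q^k\cdot q^{-4k}=N^{-2}.
\]
Hence $(K+1)t$ or more points are covered with probability at most $N^{-(K+1)t}$. There are at most $N^{Kt}$ choices of the sets, and $\sum_{t\ge1}N^{-t}<1$. We can therefore fix maps for which, for every such $t$ and all such sets, fewer than $(K+1)t$ points are covered.

Let $Q_s$ be the PMF of $X_2+h_s(X_1)$, and put
\[
\varphi(x)=\max_c\prod_{s=1}^KQ_s\bigl(c+h_s(x)\bigr)^{1/K}.
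\]
The LHS in the lemma is at most $\mathbb E[\log(\varphi(X_1)/p(X_1))]$, which by Jensen's inequality is at most $\log\sum_x\varphi(x)$.

For $t\le N/q$, choose $\mathcal B_s$ of size $t$ to contain all points where $Q_s>1/t$. If $x$ is not covered, then for each $c$ at least $K-4k$ of the values $Q_s(c+h_s(x))$ are at most $1/t$. Thus $\varphi(x)\le t^{-1+1/k}\le q/t$. Consequently, the $j$-th largest value of $\varphi$ is at most $q/t$ whenever $j\ge(K+1)t$. Since also $\varphi\le1$,
\[
\sum_x\varphi(x)\le K+(K+1)\sum_{t=1}^{N/q}\frac qt+N\cdot\frac{q^2}N\le K+(K+1)q(1+k\ln q)+q^2 .
\]
This is at most $2q^2$ for large $q$.
\end{proof}

Without feedback, \eqref{eq:R4} holds with $\Delta=0$ (Appendix~\ref{app:conv}), so $S$ is independent of $(U,X)$. Applying Lemma~\ref{le:merger} conditionally on each value of $U$ gives
\begin{align*}
R_\cY+R_\cZ&\le\log(KN)+H(X_1|U)+\log N-H\bigl(X_2+h_S(X_1)\,\big|\,S,U\bigr)\\
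&\le(2k+2)\log q+\log(2K).
\end{align*}

\section{Analysis of Example~\ref{ex:binary}}\label{app:exbinary}

Put $r=\min\{\RFB,1\}$ and $d=\hb^{-1}(1-r)$.

\emph{Direct part.} Fix a small $\epsilon>0$. For $r>0$ and large $n$, there is a linear code $\Lambda\subseteq\mathbb F_2^n$ of dimension $\lfloor nr\rfloor$ and covering radius at most $n(d+\epsilon)$ \cite{Cohen}. For $r=0$ take $\Lambda=\{0\}$. In either case, with probability tending to one, the state sequence $\mathbf s$ of a block differs from a nearest codeword $\hat{\mathbf s}\in\Lambda$ in at most $n(d+\epsilon)$ positions.

In each block, the message for $\cY$ is a pair $\mathbf a_1,\mathbf a_2\in\mathbb F_2^n$. The message for $\cZ$ consists of a word $\mathbf v\in\Lambda$ and a word $\mathbf b$ from a uniformly random codebook of rate $1-d-2\epsilon$. With products taken componentwise, the encoder sends
\[
\mathbf x_1=\mathbf a_1,\qquad\mathbf x_2=\mathbf a_2+\mathbf b+\mathbf v\mathbf a_1 .
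\]
Receiver~$\cZ$ feeds back $\hat{\mathbf s}$, using $\lfloor nr\rfloor$ bits. In the next block the link carries
\[
\mathbf w=\hat{\mathbf s}+\mathbf v\in\Lambda\qquad\text{and}\qquad\mathbf c=\mathbf a_2+\mathbf w\mathbf a_1,
\]
together with $n-\lfloor nr\rfloor$ further message bits. Receiver~$\cY$ observes $\mathbf a_1$ and computes $\mathbf a_2=\mathbf c+\mathbf w\mathbf a_1$. Receiver~$\cZ$ computes $\mathbf v=\mathbf w+\hat{\mathbf s}$ and
\[
(\mathbf x_2+\mathbf s\mathbf x_1)+\mathbf c=\mathbf b+(\mathbf s+\hat{\mathbf s})\mathbf a_1 .
\]
It thus sees $\mathbf b$ in at least $n(1-d-\epsilon)$ positions, which it knows and which are independent of the random codebook. Another codeword agrees with $\mathbf b$ in all these positions with probability at most $2^{-n\epsilon}$. No MSI is used. As $n$ and the number of blocks grow and $\epsilon\downarrow0$, the sum-rate tends to
\[
2+r+(1-d)+(1-r)=4-d .
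\]

\emph{Converse.} By Appendix~\ref{app:conv} and \eqref{eq:sum}, it suffices to bound $2+I(X;Z)+H(Y|U,Z)$ when $\Delta\le\RFB$ and $X$ is a function of $(Y,U)$. Every map from $\mathbb F_2$ to $\mathbb F_2$ is affine, so $X_2=c(U)+\sigma(U)X_1$ for some functions $c$ and $\sigma$. Put $\pi=\Pr[S\ne\sigma(U)]$. If $S\neq\sigma(U)$, the second component of $Z$ is $c(U)+X_1$, and $(U,Z)$ determines $Y$. Hence $H(Y|U,Z)\le1-\pi$. Since $I(X;Z)\le1$, the sum-rate is at most $4-\pi$. Finally, because $S$ is independent of $X$, Fano's inequality gives
\[
\RFB\ge\Delta=I(U;S|X)=I(U,X;S)\ge1-\hb(\pi).
\]
Thus $\pi\ge d$, which proves \eqref{eq:curve}.

\end{document}
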